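\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{lyons}{Theorem (Lyons)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\eig}{eig}

\title{A Schur--Horn Theorem for Overlapping\\ Principal Submatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Schur--Horn theorem describes the possible diagonals of a Hermitian matrix with given eigenvalues. We consider the corresponding problem, which goes back to Thompson, for the eigenvalues of an arbitrary family of principal submatrices. When the submatrices overlap, the set of jointly attainable spectra need not be convex. We determine its convex hull for every family and in every dimension: it is the polytope spanned by the spectra that come from diagonal matrices. Consequently, a convex inequality among these eigenvalues holds for all Hermitian matrices if and only if it holds for diagonal ones. The proof replaces an orthonormal basis by a random permutation built from nested determinantal random sets. As an application, the Karhunen--Lo\`eve basis, suitably ordered, minimizes the expectation of every overlapping group penalty of a Gaussian vector. We also solve the dual problem for sums of matrices with given spectra and supports, again up to convex hull.
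\end{abstract}

\section{Introduction}

A change of orthonormal basis preserves the eigenvalues of a Hermitian matrix but not those of its principal submatrices. Many questions about choosing a basis depend on how the latter can vary. If the matrix is a covariance matrix, for example, its principal submatrices describe what is seen by an observer who has access to only some of the coordinates. With several observers, one basis has to serve several groups of coordinates at once.

Let $A$ be an $n\times n$ Hermitian matrix with eigenvalues $\lambda_1\ge\cdots\ge\lambda_n$, and let $A_S$ be its principal submatrix on $S\subset[n]=\{1,\ldots,n\}$. Given a family $\mathcal S$ of subsets, which restrictions does $\lambda$ place jointly on the spectra of the matrices $A_S$, $S\in\mathcal S$? For a single subset the answer is given by the interlacing inequalities \cite{FanPall}. For the family of singletons, the theorems of Schur \cite{Schur} and Horn \cite{Horn} show that the possible diagonals form the convex hull of the permutations of $\lambda$. The case of disjoint blocks reduces to Horn's problem on sums of Hermitian matrices \cite{LiPoon}, whose solution is surveyed in \cite{Fulton}.

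Much less is known when the subsets overlap without being nested. Thompson \cite{Thompson} began the systematic study of this case. He related the submatrices of order $n-1$ to the squared moduli of the eigenvector entries, and he bounded averages of eigenvalues over all submatrices of a fixed order. Sendov and Yuan \cite{SendovYuan} recently strengthened his bounds for sums of consecutive eigenvalues and derived majorization relations between the pooled spectra of different orders. These averaged bounds treat all subsets of one size symmetrically. To our knowledge, even the valid linear inequalities have not been determined for a general overlapping family. The usual proof of Schur's theorem does not extend to this setting, since it controls the diagonal entries of $A_S$, and the eigenvalues of $A_S$ are more spread out than its diagonal.

In this article we determine the convex hull of the set of joint spectra for an arbitrary family. We show that there is a single random permutation $\pi$ of $[n]$, depending only on the eigenvectors of $A$, such that
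\begin{align}
\eig(A_S)\prec E\Big[(\lambda_{\pi(i)})_{i\in S}^{\downarrow}\Big]\qquad\text{for every nonempty } S\subset[n]. \label{intro}
\end{align}
Here $\prec$ denotes majorization and the arrow denotes decreasing rearrangement. The essential feature of \eqref{intro} is that $\pi$ does not depend on $S$. Its construction uses two known facts about determinantal measures: the description of their counting statistics as sums of independent Bernoulli variables \cite{HKPV}, and Lyons's stochastic domination theorem \cite{Lyons}.

A related question is the conjecture of Mallat and Zeitouni \cite{MZ} that the Karhunen--Lo\`eve basis is optimal for approximating a Gaussian vector by its $m$ largest coordinates. They proved the case $m=1$, and approximate versions are given in \cite{LT,GJL}. Our result gives exact optimality of this basis for every criterion that adds convex functions of the energies of fixed groups, however the groups overlap. It does not prove their conjecture, in which the retained group depends on the sample.

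The article is organized as follows. Section \ref{prelim} collects the facts on majorization and determinantal measures that are needed. Section \ref{compress} proves \eqref{intro}, identifies the convex hull, and gives applications to eigenvalue averages and Gaussian vectors. Section \ref{sums} treats sums of matrices with given supports and illustrates the results on graphs. Section \ref{discussion} describes what remains open.

\section{Mathematical Preliminaries}\label{prelim}

The scalar field may be either $\mathbb R$ or $\mathbb C$ and is fixed throughout. In the real case, Hermitian means symmetric and unitary means orthogonal. For a Hermitian matrix $B$, the vector of eigenvalues in decreasing order is denoted by $\eig(B)$.

For $x\in\mathbb R^k$ and $1\le j\le k$, let $K_j(x)$ be the sum of the $j$ largest entries of $x$. We say that $x$ is \textit{majorized} by $y$, and write $x\prec y$, if $K_j(x)\le K_j(y)$ for all $j$, with equality when $j=k$. For a matrix we write $K_j(B)=K_j(\eig(B))$. We use the following standard facts \cite{Bhatia,MOA}.
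\begin{itemize}
\item[(a)] (Rado) If $x\prec y$, then $x$ is a convex combination of permutations of $y$. In particular, $\langle x^\downarrow,b^\downarrow\rangle\le\langle y^\downarrow,b^\downarrow\rangle$ for every $b$.
\item[(b)] (Ky Fan) For Hermitian $B$ and $C$, $K_j(B+C)\le K_j(B)+K_j(C)$.
\item[(c)] For Hermitian $B$ and $C$, $\tr(BC)\le\langle\eig(B),\eig(C)\rangle$.
\end{itemize}

Let $P=VV^*$ be an orthogonal projection of rank $r$, where $V$ is $n\times r$ and $V^*V=I$. The \textit{determinantal measure} of $P$ is the law of a random $r$-element set $R\subset[n]$ with
\begin{align*}
\Pr(R=T)=\det P_T,\qquad |T|=r .
\end{align*}
The Cauchy--Binet formula gives
\begin{align}
\sum_{|T|=r}\det(P_T)\prod_{i\in T}z_i=\det\big(V^*\diag(z)V\big). \label{cb}
\end{align}
Evaluating \eqref{cb} at $z=(1,\ldots,1)$ shows that the probabilities sum to one. Differentiating there shows that $\Pr(i\in R)=P_{ii}$. The next lemma is a special case of a result in \cite{HKPV}, and its short proof is included in the Appendix.

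\begin{lemma}\label{bernoulli}
Let $|S|=k$ and $\eig(P_S)=(\mu_1,\ldots,\mu_k)$. Then $|R\cap S|$ has the law of $\xi_1+\cdots+\xi_k$, where the $\xi_l$ are independent Bernoulli variables with means $\mu_l$.
\end{lemma}

The one deeper result that we require is \cite[Theorem 6.2]{Lyons}. We state it in its coupling form, which is equivalent by Strassen's theorem \cite{Strassen}.

\begin{lyons}
Let $P$ and $P'$ be $n\times n$ orthogonal projections such that the range of $P$ is contained in that of $P'$. There are random sets $R$ and $R'$, distributed according to the determinantal measures of $P$ and $P'$, such that $R\subset R'$ almost surely.
\end{lyons}

\section{Submatrices of a Matrix with Given Spectrum}\label{compress}

\subsection{The Joint Spectrum Problem}

Fix $\lambda_1\ge\cdots\ge\lambda_n$, and let $\mathcal O_\lambda$ be the orbit of $\diag(\lambda)$ under unitary conjugation. For a permutation $\tau$ of $[n]$, put $\lambda_\tau=(\lambda_{\tau(1)},\ldots,\lambda_{\tau(n)})$. The diagonal members of $\mathcal O_\lambda$ are the matrices $D^\tau=\diag(\lambda_\tau)$.

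Let $\mathcal S$ be a family of nonempty subsets of $[n]$. A \textit{joint spectrum} of $A$ is an array $x=(x_S)_{S\in\mathcal S}$ in which $x_S\in\mathbb R^{|S|}$ lists the eigenvalues of $A_S$ in any order. Let $\mathcal J(\lambda,\mathcal S)$ be the set of all joint spectra of matrices in $\mathcal O_\lambda$. Let $\mathcal D(\lambda,\mathcal S)$ be the finite subset that arises from diagonal matrices.

Overlap produces nonlinear constraints on $\mathcal J(\lambda,\mathcal S)$, and sorting the lists does not restore convexity. For example, take $\lambda=(1,0,-1)$ and $\mathcal S=\{\{1,2\},\{1,3\},\{2,3\}\}$. The three principal minors of order two always sum to $-1$. The matrices $\diag(1,0,-1)$ and $\diag(-1,0,1)$ have sorted joint spectra
\begin{align*}
\big((1,0),(1,-1),(0,-1)\big)\quad\text{and}\quad\big((0,-1),(1,-1),(1,0)\big).
\end{align*}
At the midpoint of these arrays the minors would sum to $-3/2$, so the midpoint is not attainable.

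\subsection{Submatrices of a Projection}

We first treat projections. The eigenvalues of $P_S$ are the means of the Bernoulli variables in Lemma \ref{bernoulli}, and selecting the largest of these variables after observing them is at least as good as selecting those with the largest means.

\begin{lemma}\label{projection}
Let $R$ have the determinantal law of $P$. For every $S$ and $1\le j\le|S|$,
\begin{align*}
K_j(P_S)\le E\min(j,|R\cap S|),
\end{align*}
with equality when $j=|S|$.
\end{lemma}

\begin{proof}
In the notation of Lemma \ref{bernoulli},
\begin{align*}
\xi_1+\cdots+\xi_j\le\min(j,\xi_1+\cdots+\xi_k),
\end{align*}
with equality when $j=k$. The left side has mean $K_j(P_S)$, and the right side has the law of $\min(j,|R\cap S|)$.
\end{proof}

\subsection{Finding the Convex Hull}

Up to a multiple of the identity, a Hermitian matrix is a nonnegative combination of nested projections. Lemma \ref{projection} can be applied to each of them. If the corresponding random sets are also nested, the resulting bounds can be recombined without loss.

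\begin{theorem}\label{main}
Let $u_1,\ldots,u_n$ be an orthonormal basis. There is a random permutation $\pi$ of $[n]$, with $\Pr(\pi(i)=r)=|u_r(i)|^2$, that has the following property. For all $\lambda_1\ge\cdots\ge\lambda_n$ and all nonempty $S\subset[n]$, the matrix $A=\sum_r\lambda_ru_ru_r^*$ satisfies
\begin{align}
\eig(A_S)\prec E\big[\eig(D^\pi_S)\big]. \label{major}
\end{align}
\end{theorem}

\begin{proof}
Put $P^{(r)}=\sum_{l\le r}u_lu_l^*$. For each $r<n$, Lyons's theorem provides a coupling of the determinantal measures of $P^{(r)}$ and $P^{(r+1)}$ under which the first set is contained in the second. Use the conditional laws of these couplings as the transitions of a Markov chain. This gives random sets
\begin{align*}
\emptyset=R_0\subset R_1\subset\cdots\subset R_n=[n],\qquad |R_r|=r,
\end{align*}
where $R_r$ has the determinantal law of $P^{(r)}$. Define $\pi(i)$ to be the first $r$ for which $i\in R_r$. Then $\pi$ is a permutation and, with $P^{(0)}=0$,
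\begin{align*}
\Pr(\pi(i)=r)=P^{(r)}_{ii}-P^{(r-1)}_{ii}=|u_r(i)|^2 .
\end{align*}

Let $c_r=\lambda_r-\lambda_{r+1}\ge0$. We have the parallel expansions
\begin{align}
A=\lambda_nI+\sum_{r<n}c_rP^{(r)},\qquad
\lambda_{\pi(i)}=\lambda_n+\sum_{r<n}c_r\mathbf 1\{i\in R_r\}. \label{layers}
\end{align}
Fix $S$ and $1\le j\le|S|$. The first expansion, fact (b) and Lemma \ref{projection} give
\begin{align}
K_j(A_S)\le j\lambda_n+\sum_{r<n}c_rK_j(P^{(r)}_S)
\le j\lambda_n+\sum_{r<n}c_r\,E\min(j,|R_r\cap S|). \label{upper}
\end{align}
Both inequalities are equalities when $j=|S|$.

Now let $T$ consist of the $j$ elements of $S$ with the smallest values of $\pi$. These elements carry the $j$ largest entries of $D^\pi_S$. Since $R_r=\{i:\pi(i)\le r\}$, we also have $|R_r\cap T|=\min(j,|R_r\cap S|)$ for every $r$. Summing the second expansion in \eqref{layers} over $T$ yields
\begin{align}
K_j(D^\pi_S)=j\lambda_n+\sum_{r<n}c_r\min(j,|R_r\cap S|). \label{exact}
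\end{align}
By \eqref{upper} and \eqref{exact}, $K_j(A_S)\le E\,K_j(D^\pi_S)$, with equality when $j=|S|$. An average of decreasing vectors is decreasing, so $E\,K_j(D^\pi_S)=K_j(E[\eig(D^\pi_S)])$. This proves \eqref{major}.
\end{proof}

\begin{theorem}\label{hull}
For every spectrum $\lambda$ and every family $\mathcal S$,
\begin{align*}
\conv\mathcal J(\lambda,\mathcal S)=\conv\mathcal D(\lambda,\mathcal S).
\end{align*}
In particular, this convex hull is a polytope, and it is the same over $\mathbb R$ and over $\mathbb C$.
\end{theorem}

\begin{proof}
Only the inclusion $\mathcal J\subset\conv\mathcal D$ needs proof. Let $x$ be a joint spectrum of $A\in\mathcal O_\lambda$, and take $\pi$ from Theorem \ref{main}. By \eqref{major} and fact (a), for each $S$ there is a random permutation matrix $Q_S$ of order $|S|$ such that
\begin{align*}
x_S=E[Q_S]\,E\big[\eig(D^\pi_S)\big].
\end{align*}
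Choose the matrices $Q_S$ independently of $\pi$, and put $Z_S=Q_S\eig(D^\pi_S)$. Since the same $\pi$ is used for every $S$, the array $Z=(Z_S)_{S\in\mathcal S}$ always belongs to $\mathcal D(\lambda,\mathcal S)$. By independence, $EZ=x$.
\end{proof}

For singletons Theorem \ref{hull} is Schur's theorem. In general it reduces a nonconvex optimization over bases to an optimization over orderings of an eigenbasis.

\begin{corollary}\label{opt}
Let $\Phi((x_S)_{S\in\mathcal S})$ be a convex function of arrays with entries in $[\lambda_n,\lambda_1]$ that is symmetric in the entries of each $x_S$. Then
\begin{align}
\max_{A\in\mathcal O_\lambda}\Phi\big((\eig(A_S))_{S\in\mathcal S}\big)
=\max_\tau\,\Phi\big((\eig(D^\tau_S))_{S\in\mathcal S}\big). \label{maxformula}
\end{align}
\end{corollary}

\begin{proof}
A convex function on a polytope is maximized at a vertex. The vertices lie in $\mathcal D(\lambda,\mathcal S)$, and sorting the lists does not change $\Phi$.
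\end{proof}

The function $\Phi$ need not be additive over $\mathcal S$, and no symmetry between different subsets is required.

\subsection{Applications}

\subsubsection{Averages of Eigenvalues of Submatrices}

Applying Corollary \ref{opt} to a nonnegative combination of the functions $K_j$ gives the sharp form of Thompson's upper bounds for such sums under arbitrary weights. For $w_{S,j}\ge0$, formula \eqref{exact} turns \eqref{maxformula} into
\begin{align}
\max_{A\in\mathcal O_\lambda}\sum_{S,j}w_{S,j}K_j(A_S)
=\max_{R_1\subset\cdots\subset R_n}\sum_{r=1}^n\lambda_r\big(f(R_r)-f(R_{r-1})\big), \label{chain}
\end{align}
where $R_0=\emptyset$, $|R_r|=r$, and $f(R)=\sum_{S,j}w_{S,j}\min(j,|R\cap S|)$.

As an example, let $\mathcal S$ be the edges of a $5$-cycle, with $j=1$ and unit weights. One vertex meets two edges, two vertices meet at most four, and three can meet all five. These values are attained along one chain. Hence every $5\times5$ Hermitian matrix satisfies the sharp inequality
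\begin{align*}
\sum_{i\in\mathbb Z/5\mathbb Z}\lambda_{\max}\big(A_{\{i,i+1\}}\big)\le2\lambda_1+2\lambda_2+\lambda_3 .
\end{align*}
Interlacing, applied to each submatrix separately, gives only $5\lambda_1$.

If $\mathcal S$ consists of all subsets of size $k$ and they are treated equally, the ordering is irrelevant. For every convex symmetric function $G$ on $\mathbb R^k$ we obtain
\begin{align}
\sum_{|S|=k}G(\eig(A_S))\le\sum_{i_1<\cdots<i_k}G(\lambda_{i_1},\ldots,\lambda_{i_k}). \label{symmetric}
\end{align}
With $k=n-1$ and $G=K_j$, this is an aggregate bound of the kind proved in \cite{SendovYuan}. Inequality \eqref{symmetric} also applies to every unitarily invariant norm of $A_S$, raised to any power $q\ge1$.

\subsubsection{Group Penalties for Gaussian Vectors}

Let $X$ be a centered real Gaussian vector with independent coordinates of variances $\lambda_1\ge\cdots\ge\lambda_n\ge0$, and let $Y=UX$ with $U$ orthogonal. Thus $X$ and $Y$ represent the same signal in the Karhunen--Lo\`eve basis and in another orthonormal basis. Write $X^\tau=(X_{\tau(1)},\ldots,X_{\tau(n)})$.

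\begin{corollary}\label{gaussian}
There is a random permutation $\pi$, independent of $X$ and with a law depending only on $U$, such that
\begin{align*}
E\,\varphi(\Vert Y_S\Vert^2)\le E\,\varphi(\Vert X^\pi_S\Vert^2)
\end{align*}
for every $S\subset[n]$ and every convex $\varphi:[0,\infty)\to\mathbb R$ of at most polynomial growth.
\end{corollary}

The proof is given in the Appendix. Take $\varphi(t)=-t^{q/2}$ with $0<q\le2$, multiply by weights $w_S\ge0$, and sum over $S$. Since an average over $\pi$ is at least the minimum over permutations,
\begin{align}
\min_{U}\,E\sum_{S}w_S\Vert(UX)_S\Vert^q=\min_\tau\,E\sum_Sw_S\Vert X^\tau_S\Vert^q. \label{lasso}
\end{align}
For $q=1$, the sum in \eqref{lasso} is the overlapping group penalty used in structured sparse estimation \cite{JAB}. Whatever the groups and their weights, no rotation improves on the best assignment of principal components to coordinates.

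\section{Sums of Matrices with Given Supports}\label{sums}

\subsection{The Convex Hull of the Possible Spectra}

Horn's problem asks for the possible eigenvalues of a sum of Hermitian matrices with given spectra. Suppose that, in addition, each summand acts on a given set of coordinates. For each $S\in\mathcal S$ fix a decreasing vector $b_S\in\mathbb R^{|S|}$, and consider
\begin{align}
B=\sum_{S\in\mathcal S}B^{(S)}, \label{localsum}
\end{align}
where $B^{(S)}$ vanishes outside $S\times S$ and its block on $S$ is Hermitian with eigenvalues $b_S$. Let $\mathcal H$ be the set of eigenvalue lists, in any order, of all matrices of the form \eqref{localsum}. Let $\mathcal H_0$ be the finite subset obtained when every summand is diagonal.

\begin{theorem}\label{dual}
For every family $\mathcal S$ and all spectra $(b_S)_{S\in\mathcal S}$, $\conv\mathcal H=\conv\mathcal H_0$. Hence every convex symmetric function of the eigenvalues of $B$ attains its maximum at diagonal summands.
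\end{theorem}

\begin{proof}
Both sets are invariant under permutations of the coordinates. By separation, it suffices to show that
\begin{align*}
\langle\lambda,\eig(B)\rangle\le\max_{h\in\mathcal H_0}\langle\lambda,h\rangle
\end{align*}
for every decreasing $\lambda$ and every $B$ as in \eqref{localsum}. Choose $A\in\mathcal O_\lambda$ with the same ordered eigenvectors as $B$. By fact (c), Theorem \ref{main} and fact (a),
\begin{align*}
\langle\lambda,\eig(B)\rangle=\sum_S\tr\big(AB^{(S)}\big)
\le\sum_S\langle\eig(A_S),b_S\rangle
\le E\sum_S\langle\eig(D^\pi_S),b_S\rangle .
\end{align*}
For a fixed value of $\pi$, place the entries of each $b_S$ on the coordinates in $S$ in the same order as the entries of $\lambda_\pi$. Let $d\in\mathbb R^n$ be the sum of the resulting vectors. Then $d\in\mathcal H_0$, and the last sum above equals $\langle\lambda_\pi,d\rangle$. This is at most $\max_{h\in\mathcal H_0}\langle\lambda,h\rangle$, because $\mathcal H_0$ is permutation invariant.
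\end{proof}

\subsection{Illustration: Graphs}

Let $\mathcal S$ be the edge set of a graph on $[n]$ with weights $w_e\ge0$. Its ordinary, signless and magnetic Laplacians all have the form \eqref{localsum} with $b_e=(2w_e,0)$. Choosing diagonal summands amounts to orienting the edges, and the sum is then twice the diagonal matrix of weighted in-degrees. Theorem \ref{dual} therefore bounds every convex symmetric function of the spectrum of any of these Laplacians by its maximum over doubled in-degree sequences.

Corollary \ref{opt} gives an exact continuous formulation of the maximum cut problem. The difference between the two eigenvalues of a $2\times2$ matrix is a convex symmetric function of them. Hence
\begin{align}
\max_{P}\sum_{\{i,j\}\in\mathcal S}w_{ij}\sqrt{(P_{ii}-P_{jj})^2+4|P_{ij}|^2}
=\max_{|R|=r}\sum_{\substack{\{i,j\}\in\mathcal S\\ i\in R,\ j\notin R}}w_{ij}, \label{cut}
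\end{align}
where $P$ ranges over the orthogonal projections of rank $r$. By Lemma \ref{projection}, a determinantal sample from any $P$ gives a cut whose expected weight is at least the value of $P$ in \eqref{cut}. For $r=n/2$ the right side is the maximum bisection problem. It follows that linear optimization over the polytope of Theorem \ref{hull} is NP-hard, already for projections and subsets of size two. Unless $\mathrm P=\mathrm{NP}$, the maximum over chains in \eqref{chain} cannot be replaced in general by an efficiently computable formula.

\section{Discussion}\label{discussion}

We have determined all convex inequalities that the spectrum of a Hermitian matrix imposes on the joint spectra of its principal submatrices. They are exactly the inequalities that hold for diagonal matrices, and a single random permutation certifies all of them for a given eigenbasis. The analogous statement for singular values of arbitrary submatrices is false. The $2\times2$ matrix with all entries equal to $1/2$ has singular values $1$ and $0$, and the singular values of its four $1\times1$ submatrices sum to $2$. For a permuted diagonal matrix with the same singular values, the sum is $1$.

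Two problems are not settled here. First, we have described the convex hull of $\mathcal J(\lambda,\mathcal S)$ and not the set itself, which also obeys nonlinear constraints. Second, Corollary \ref{gaussian} compares the energies of the groups one group at a time. The Mallat--Zeitouni conjecture concerns $E\max_{|S|=m}\Vert Y_S\Vert^2$, which depends on their joint distribution. It would follow if the vector $(Y_i^2)_{i\le n}$ were dominated in the multivariate convex order by $(X_{\pi(i)}^2)_{i\le n}$ for some random permutation $\pi$. We do not know whether this holds.

\section{Appendix}
\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{bernoulli}]
Let $W$ be the matrix formed by the rows of $V$ indexed by $S$, so that $P_S=WW^*$. In \eqref{cb}, set $z_i=t$ for $i\in S$ and $z_i=1$ otherwise. Then
\begin{align*}
E\,t^{|R\cap S|}=\det\big(I_r+(t-1)W^*W\big)=\det\big(I_k+(t-1)P_S\big)=\prod_{l=1}^k(1-\mu_l+t\mu_l).
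\end{align*}
Since $P_S$ is a principal submatrix of a projection, each $\mu_l$ lies in $[0,1]$. The last product is therefore the generating function of $\xi_1+\cdots+\xi_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gaussian}]
Apply Theorem \ref{main} to the columns of $U$, so that $A=U\diag(\lambda)U^\intercal$ is the covariance matrix of $Y$. The empty set needs no argument. For $|S|=k\ge1$, let $g_1,\ldots,g_k$ be independent standard normal variables and define
\begin{align*}
G(x)=E\,\varphi\Big(\sum_{l=1}^kx_lg_l^2\Big),\qquad x\in[0,\infty)^k .
\end{align*}
The function $G$ is finite, convex and symmetric. Diagonalizing $A_S$ shows that $E\,\varphi(\Vert Y_S\Vert^2)=G(\eig(A_S))$. By \eqref{major}, fact (a) and Jensen's inequality,
\begin{align*}
G(\eig(A_S))\le G\big(E[\eig(D^\pi_S)]\big)\le E\,G(\eig(D^\pi_S))=E\,\varphi(\Vert X^\pi_S\Vert^2),
\end{align*}
where the last equality uses the independence of $\pi$ and $X$.
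\end{proof}

\begin{thebibliography}{99}

\bibitem{Bhatia} R. Bhatia. \textit{Matrix Analysis}. Springer, 1997.

\bibitem{FanPall} K. Fan and G. Pall. Imbedding conditions for Hermitian and normal matrices. \textit{Canadian Journal of Mathematics}, 9:298--304, 1957.

\bibitem{Fulton} W. Fulton. Eigenvalues, invariant factors, highest weights, and Schubert calculus. \textit{Bulletin of the American Mathematical Society}, 37:209--249, 2000.

\bibitem{GJL} M. Gao, Z. Ji, and C. Liu. A correlation-gap bound for nonlinear Gaussian PCA. arXiv:2607.15035, 2026.

\bibitem{Horn} A. Horn. Doubly stochastic matrices and the diagonal of a rotation matrix. \textit{American Journal of Mathematics}, 76:620--630, 1954.

\bibitem{HKPV} J. B. Hough, M. Krishnapur, Y. Peres, and B. Vir\'ag. Determinantal processes and independence. \textit{Probability Surveys}, 3:206--229, 2006.

\bibitem{JAB} R. Jenatton, J.-Y. Audibert, and F. Bach. Structured variable selection with sparsity-inducing norms. \textit{Journal of Machine Learning Research}, 12:2777--2824, 2011.

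\bibitem{LiPoon} C.-K. Li and Y.-T. Poon. Principal submatrices of a Hermitian matrix. \textit{Linear and Multilinear Algebra}, 51:199--208, 2003.

\bibitem{LT} A. E. Litvak and K. Tikhomirov. Order statistics of vectors with dependent coordinates, and the Karhunen--Lo\`eve basis. \textit{Annals of Applied Probability}, 28:2083--2104, 2018.

\bibitem{Lyons} R. Lyons. Determinantal probability measures. \textit{Publications Math\'ematiques de l'IH\'ES}, 98:167--212, 2003.

\bibitem{MZ} S. Mallat and O. Zeitouni. A conjecture concerning optimality of the Karhunen--Lo\`eve basis in nonlinear reconstruction. arXiv:1109.0489, 2011.

\bibitem{MOA} A. W. Marshall, I. Olkin, and B. C. Arnold. \textit{Inequalities: Theory of Majorization and Its Applications}. Second edition, Springer, 2011.

\bibitem{Schur} I. Schur. \"Uber eine Klasse von Mittelbildungen mit Anwendungen auf die Determinantentheorie. \textit{Sitzungsberichte der Berliner Mathematischen Gesellschaft}, 22:9--20, 1923.

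\bibitem{SendovYuan} H. Sendov and M. Yuan. Aggregate bounds on the eigenvalues of the principal submatrices of a Hermitian matrix and majorization relations. Preprint, 2026.

\bibitem{Strassen} V. Strassen. The existence of probability measures with given marginals. \textit{Annals of Mathematical Statistics}, 36:423--439, 1965.

\bibitem{Thompson} R. C. Thompson. Principal submatrices of normal and Hermitian matrices. \textit{Illinois Journal of Mathematics}, 10:296--308, 1966.

\end{thebibliography}

\end{document}
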